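# A short proof that dp-minimal valued fields are henselian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Jahnke, Simon and Walsberg, and of Johnson, that every dp-minimal valued field is henselian. The action of the affine group shows that definable subsets of the line have finite boundary. Characteristic polynomials then turn approximate roots into roots, and Newton's method gives Hensel's lemma. The argument is the same in all characteristics and for all value groups.

## 1. Introduction

**Theorem.** *Every dp-minimal valued field is henselian.*

### Previous proofs

This is the main theorem of Jahnke, Simon and Walsberg [JSW]. Their proof has three stages.

1. Extending work of Goodrick [Go] and Simon [S1], they show that infinite definable subsets of the field $K$ have interior. This takes a density lemma, a local uniformity lemma, a finiteness theorem for germs proved using forking in NIP theories, and an analysis of local subgroups.
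2. Adapting [S2], they show that subsets of $K^n$ of full dp-rank have interior. With a Jacobian computation and the inverse function theorem in the henselization, this shows that $K$ is closed in its henselization.
3. Following Macpherson, Marker and Steinhorn [MMS] and Guingona [Gu], they pass to the residue field of a coarsening, using Shelah's theorem on externally definable sets.

Johnson obtained the theorem independently as part of his classification of dp-minimal fields [J1, J2]. He constructs a canonical topology, using infinitesimals, honest definitions, a bound on the number of germs, and connected components of type-definable groups. He later proved henselianity for NIP valued fields of positive characteristic [J3] and, by a much longer argument, for all valued fields of finite dp-rank [J4]. The proofs in [JSW] and [J1, J2] are the simplest proofs of the full theorem that I know of.

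### What is new

The contribution is the proof, given in Section 3. It simplifies each of the three stages.

1. **Finiteness of boundaries comes from one application of dp-minimality.** Near a boundary point, a set has infinitely many images under small affine maps. Neumann's lemma on cosets turns this directly into a forbidden configuration. No germs, forking or infinitesimals are needed.
2. **Topology is needed in one variable only.** We fix all coefficients of a characteristic polynomial except the constant term. This removes the interior theorem for $K^n$, the Jacobian and the inverse function theorem. The valuation is never extended to an algebraic extension.
3. **The coarsening is definable.** This small observation removes Shelah's theorem.

To my knowledge, the arguments in 1 and 2 are new. Beyond the basics on indiscernible sequences, we use two standard facts, neither of which concerns fields or topology. Both are proved in the appendix.

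Several ingredients are borrowed.

- Playing disjoint balls against a second family of sets is standard in this subject [Go, S1, JSW].
- A commutator of affine maps is used in [J1] to show that a product of infinitesimals is infinitesimal.
- The use of characteristic polynomials goes back to Macintyre, McKenna and van den Dries [MMvdD]. Johnson [J5, §3] has a Jacobian-free version, which assumes that full-dimensional subsets of $K^n$ have interior.
- Johnson and Ye [JY] also reach a contradiction from a finite-to-one map $K^n\to K^{n-1}$, in the setting of strongly stable fields.
- The convex subgroup in the last step comes from [MMS]. For the general relation between henselianity and interior in residue fields of coarsenings, including an observation of Sinclair, see [HHJ, §7].

## 2. Conventions and two standard facts

Let $(K,v)$ be a valued field with valuation ring $\mathcal O$, maximal ideal $\mathfrak m$ and value group $\Gamma$. It is *henselian* if, for every $f\in\mathcal O[Y]$, each simple root of the reduction of $f$ in $\mathcal O/\mathfrak m$ lifts to a root of $f$ in $\mathcal O$ (see [EP, Theorem 4.1.3]). After a translation of the variable, this says:

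> **(H)** If $f\in\mathcal O[Y]$, $f(0)\in\mathfrak m$ and $f'(0)\notin\mathfrak m$, then $f$ has a root in $\mathfrak m$.

We write $\partial X$ for the boundary of $X\subseteq K$ in the valuation topology. "Definable" means definable with parameters.

A structure is *dp-minimal* if no elementary extension contains the following pattern: two uniformly definable families $(U_i)_{i<\omega}$ and $(V_j)_{j<\omega}$ of sets in one variable such that, for all $i,j$, some element lies in $U_i\cap V_j$ and in no other member of either family. Dp-minimality passes to reducts, so extra structure on $(K,v)$ is harmless.

Infinite sequences of tuples are *mutually indiscernible over $A$* if each is indiscernible over $A$ together with the others. We use the usual equivalent definition of dp-minimality [S3, Chapter 4], read in a monster model:

> **(D)** If two sequences are mutually indiscernible over $A$ and $b$ is a single element, then at least one of them is indiscernible over $Ab$.

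By Ramsey's theorem and compactness, from finitely many infinite sequences one can *extract* mutually indiscernible sequences over $A$, indexed by any infinite linear order. The new sequences satisfy every formula over $A$ that held for all choices of increasing tuples from the old ones [S3, Chapter 4].

**Fact A** (Neumann [N]). *No group is a finite union of left cosets of subgroups of infinite index.*

**Fact B.** *Let $M$ be a monster model of a dp-minimal theory, let $S\subseteq M$ be infinite and definable, and let $n\ge2$. Then every definable map $S^n\to M^{n-1}$ has an infinite fibre.*

Fact B is an immediate consequence of the subadditivity of dp-rank [KOU]: the source has dp-rank $n$ and the target has dp-rank $n-1$.

## 3. The proof

In Propositions 1 and 2, $(K,v)$ is dp-minimal and $v$ is nontrivial.

**Proposition 1.** *Every definable set $X\subseteq K$ has finite boundary.*

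*Proof.* Suppose $\partial X$ is infinite. Fix $N$ and choose distinct $a_1,\dots,a_N\in\partial X$. Choose a ball $B=\{x:v(x)>\gamma\}$ so small that the balls $B_i=a_i+B$ are pairwise disjoint.

Let $G$ be the group of affine bijections $x\mapsto ux+t$ of $K$ that map each $B_i$ onto itself. It contains the translations $\tau_t:x\mapsto x+t$ for $t\in B$. It also contains the dilations $d_u:x\mapsto ux$ for all $u$ close enough to $1$, and there are infinitely many of these. Let $H_i\le G$ be the setwise stabilizer of $X\cap B_i$.

*Each $H_i$ has infinite index in $G$.* Otherwise $H_i$ contains a normal subgroup $H$ of $G$ of finite index. Two of the dilations lie in the same coset of $H$, so $d_u\in H$ for some $u\ne1$. By normality, $H$ contains
$$d_u\,\tau_t\,d_u^{-1}\tau_t^{-1}=\tau_{(u-1)t}\qquad\text{for all }t\in B.$$
These translations preserve both $B_i$ and $X\cap B_i$. Hence the neighbourhood $a_i+(u-1)B$ of $a_i$ is contained in $X$ or disjoint from $X$. This contradicts $a_i\in\partial X$.

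By Fact A we can now choose $g_1,\dots,g_N\in G$ successively, so that $g_k\notin g_jH_i$ for all $i$ and all $j<k$. Put $X_j=g_j(X)$. Since $X_j\cap B_i=g_j(X\cap B_i)$, we obtain:
$$\text{the }B_i\text{ are pairwise disjoint, and }X_j\cap B_i\ne X_k\cap B_i\text{ for all }i\text{ and all }j\ne k.\tag{1}$$

Balls and affine images of $X$ form two uniformly definable families, and $N$ was arbitrary. Let $A$ be a set of parameters defining $X$. By compactness and extraction, in an elementary extension there are families $(B_i)_{i<\omega}$ and $(X_j)_{j<\omega}$ satisfying (1) whose two sequences of parameters are mutually indiscernible over $A$.

Choose $b\in B_0$ lying in exactly one of $X_0$ and $X_1$. Since $b\notin B_1$, neither sequence is indiscernible over $Ab$. This contradicts (D). ∎

**Proposition 2.** *Let $f\in K[Y]$. If $0$ is in the closure of $f(\mathfrak m)$, then $f$ has a root in $\mathfrak m$.*

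*Proof.* The hypothesis and conclusion are first-order properties of the coefficients of $f$, so we may assume that $K$ is a monster model. We may also assume $f\neq 0$.

A product of polynomials that are bounded away from $0$ on $\mathfrak m$ is again bounded away from $0$ on $\mathfrak m$. So $f$ has a monic irreducible factor $g$ with $0$ in the closure of $g(\mathfrak m)$. If $g$ is linear, then its root lies in $\mathfrak m$ because $\mathfrak m$ is closed, and we are done.

Suppose instead that $n=\deg g\ge2$. Let $L=K(\alpha)$, where $g(\alpha)=0$. For $\beta\in L\setminus K$, write the characteristic polynomial of the $K$-linear map $x\mapsto\beta x$ on $L$ as
$$\chi_\beta(Y)=P_\beta(Y)-c_\beta,$$
where $c_\beta\in K$ and $P_\beta\in K[Y]$ is monic of degree $n$ with constant term $0$. We claim that
$$c_\beta\in\partial\big(P_\beta(K)\big).\tag{2}$$

First, $\chi_\beta$ is a power of the minimal polynomial of $\beta$, so it has no root in $K$. Thus $c_\beta\notin P_\beta(K)$.

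Second, write $\beta=h(\alpha)$ with $h\in K[Y]$. Since $\chi_\beta(h(\alpha))=0$, there is $q\in K[Y]$ with
$$P_\beta(h(Y))-c_\beta=g(Y)\,q(Y).$$
For $a\in\mathfrak m$, the value $v(q(a))$ is at least the minimum valuation of a coefficient of $q$, while $v(g(a))$ can be made arbitrarily large. So $c_\beta$ is in the closure of $P_\beta(K)$. This proves (2).

By (2) and Proposition 1, once $P_\beta$ is given there are only finitely many possibilities for $c_\beta$. There are then only finitely many possibilities for $\beta$, which is a root of $P_\beta-c_\beta$. So $\beta\mapsto P_\beta$ is finite-to-one on $L\setminus K$.

Identify $\beta$ with its $n$ coordinates in the basis $1,\alpha,\dots,\alpha^{n-1}$, and $P_\beta$ with its coefficients of $Y,\dots,Y^{n-1}$. Since $n\geq 2$, the set $(K^\times)^n$ lies in $L\setminus K$. We obtain a finite-to-one polynomial map $(K^\times)^n\to K^{n-1}$, contradicting Fact B. ∎

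**Proof of the Theorem.** Let $(K,v)$ be dp-minimal, and suppose that $f$ is a counterexample to (H). For every $a\in\mathfrak m$ we have $0<v(f(a))<\infty$ and $v(f'(a))=0$. The Newton iterate $a^*=a-f(a)/f'(a)$ lies in $\mathfrak m$, and Taylor expansion over $\mathcal O$ gives
$$v(f(a^*))\ge2\,v(f(a)).$$
Therefore
$$\Delta=\{\gamma\in\Gamma:\ |\gamma|\le v(f(a))\text{ for some }a\in\mathfrak m\}$$
is a nonzero convex subgroup of $\Gamma$. The values $v(f(a))$, for $a\in\mathfrak m$, belong to $\Delta$ and are cofinal in it.

The corresponding coarsening of $v$ has valuation ring and maximal ideal
$$R=\{x:v(x)\ge\delta\text{ for some }\delta\in\Delta\},\qquad \mathfrak p=\{x:v(x)>\delta\text{ for all }\delta\in\Delta\}.$$
The field $k=R/\mathfrak p$ carries the valuation given by $\bar v(x+\mathfrak p)=v(x)$ for $x\in R\setminus\mathfrak p$. Its value group is $\Delta\neq0$ and its maximal ideal is $\mathfrak m/\mathfrak p$.

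The displayed formulas show that $R$ and $\mathfrak p$ are definable in $(K,v)$. Hence $(k,\bar v)$ is dp-minimal, since a forbidden pattern in $k$ would pull back along $R\to k$ to one in $K$.

Let $\bar f\in k[Y]$ be the reduction of $f$. For all $a\in\mathfrak m$,
$$\bar v\big(\bar f(a+\mathfrak p)\big)=v(f(a))\in\Delta .$$
So $\bar f$ has no root in $\mathfrak m/\mathfrak p$. But these values are cofinal in $\Delta$, so $0$ is in the closure of $\bar f(\mathfrak m/\mathfrak p)$. This contradicts Proposition 2 for $(k,\bar v)$. ∎

## Appendix. Proofs of the two standard facts

Nothing here is new. The second proof is a special case of the subadditivity argument of [KOU].

**Proof of Fact A.** Suppose $G$ is covered by finitely many left cosets of subgroups $H_1,\dots,H_r$ of infinite index, with $r$ minimal. Some coset of $H_r$ does not occur in the cover. It is disjoint from the cosets of $H_r$ that do occur, so it is covered by finitely many cosets of $H_1,\dots,H_{r-1}$. By translation the same holds for every coset of $H_r$, and hence for $G$. This contradicts minimality. ∎

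**Proof of Fact B.** Call $a=(a_1,\dots,a_m)\in M^m$ *broad over $A$* if the set of realizations of $\operatorname{tp}(a/A)$ contains a product of $m$ infinite sets. Subtuples of broad tuples are broad.

*Claim. If $a$ is broad over $A$, $m\ge2$ and $b\in M$, then some subtuple of $a$ of length $m-1$ is broad over $Ab$.*

Grant the claim, and let $F:S^n\to M^{n-1}$ be definable over $A$. By extraction, some $a\in S^n$ is broad over $A$. Apply the claim to the $n-1$ coordinates of $F(a)$ in turn. Some $a_i$ is then broad, hence not algebraic, over $A$ and $F(a)$. So the fibre of $F$ containing $a$ is infinite.

We now prove the claim. By extraction and an automorphism over $A$, there are mutually $A$-indiscernible sequences $I_1,\dots,I_m$ of distinct elements, indexed by $\mathbb Q_{\ge0}$, such that $I_t$ begins with $a_t$. Let $J_t$ be $I_t$ without its first term. Replace the $J_t$ by sequences extracted from them over $Aab$. This does not change their joint type over $Aa$, so the $I_t$ remain mutually indiscernible over $A$. All tuples in $\prod_tJ_t$ now have the same type $p$ over $Ab$.

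For $T\subseteq\{1,\dots,m\}$ put
$$Q_T=\prod_{t\in T}I_t\times\prod_{t\notin T}J_t .$$
Choose $T$ maximal such that every tuple in $Q_T$ realizes $p$. Then $(a_t)_{t\in T}$ is broad over $Ab$, so it suffices to show that $|T|\ge m-1$.

Suppose $k,l\notin T$ are distinct. By maximality there are $c\in Q_{T\cup\{k\}}$ and $d\in Q_{T\cup\{l\}}$ that do not realize $p$. Necessarily $c_k=a_k$ and $d_l=a_l$, while $d_k\in J_k$ and $c_l\in J_l$. Let $I$ be the part of $I_k$ strictly before $d_k$, and let $I'$ be the part of $I_l$ strictly before $c_l$. These two sequences are infinite and mutually indiscernible over
$$C=A\cup\{c_t:t\ne k\}\cup\{d_t:t\ne l\}.$$
Replacing $c_k=a_k$ by any later term of $I$ turns $c$ into a tuple of $Q_T$, which realizes $p$. So $I$ is not indiscernible over $Cb$. By symmetry, neither is $I'$. This contradicts (D). ∎
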